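\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{hypo}{Hypothesis $H_0$}
\newtheorem*{alt}{Alternative $H_1(\delta)$}
\allowdisplaybreaks

\title{Change-point inference on volatility under dependent,\\
endogenous and heavy-tailed noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We test for jumps in the spot volatility of an It\^o semimartingale observed with
additive microstructure noise. Bibinger and Madensoy (2019) obtained a Gumbel limit
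under the null hypothesis for i.i.d.\ noise with moments of all orders. We obtain the
same limit, for a new statistic, when the noise has a conditional moment of some order
$p>1$ and its predictability decays with some polynomial exponent $\nu>0$. The noise
need not be stationary or exogenous, its level may vary arbitrarily, and price jumps
may have any activity $r<2$. The statistic runs on a clock steered by feedback, which
makes it asymptotically pivotal although the variances of the local estimates need not
stabilize. For $\fa$-H\"older volatility and $r\le(2\fa+2)/(2\fa+1)$, we determine the
minimax detection exponent for all $p$ and $\nu$, and the test attains it. For larger
$r$, the white noise exponent is shown to be unattainable.

\medskip\noindent
\emph{Keywords:} Change-point analysis, dependent noise, extreme values, minimax
testing, volatility jump.\quad \emph{MSC:} 62M10, 62G10, 60G70.
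\end{abstract}

\section{Introduction}\label{sec:1}

Nonparametric tests for structural breaks compare averages over neighbouring windows
and calibrate the largest difference by extreme value theory. Wu and Zhao (2007)
developed this approach for trends in time series. Bibinger, Jirak and Vetter (2017)
carried it over to the volatility $\sigma$ of an It\^o semimartingale
\begin{equation}\label{X}
X_t=X_0+\int_0^ta_u\,du+\int_0^t\sigma_u\,dW_u
+\int_0^t\!\!\int\chi(u,z)\big(\mu(du,dz)-du\,\lambda(dz)\big),\qquad t\in[0,1].
\end{equation}
Here $W$ is a Brownian motion and $\mu$ is a Poisson random measure with intensity
$du\,\lambda(dz)$. At the highest frequencies, the log-price $X$ is recorded with
microstructure noise, so that the data are
\begin{equation}\label{Y}
Y_i=X_{i/n}+\varepsilon_i,\qquad i=0,\dots,n .
\end{equation}
We ask whether the path of $\sigma^2$ jumps at an unknown time, and let $n\to\infty$.

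The closest earlier work is Bibinger and Madensoy (2019), referred to as BM below.
Their Theorem 4.1 and Corollary 4.2 give a Gumbel limit for maximal differences of
spectral volatility estimates when $X$ is continuous and the noise is i.i.d.,
independent of $X$, with moments of all orders. Their Proposition 4.3 adds price jumps
under a condition that always forces the activity index below $4/3$. BM single out
serial dependence, heterogeneity and endogeneity of the noise as directions in which
they expect, but do not prove, extensions. The existence of all moments is still cited
as a requirement for uniform volatility estimation under additive noise, see Bibinger,
Hautsch and Ristig (2024).

More general noise has been treated where no maximum over many windows is involved.
Kalnina and Linton (2008) and Jacod, Li and Zheng (2019) study integrated volatility.
Liu and Liu (2022) prove pointwise limit theorems for spot volatility, and Bibinger and
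Winkelmann (2018) test for volatility jumps at given times or at the times of price
jumps. Liu, Shi and Zhang (to appear) propose a variation-ratio test for volatility
jumps with a normal limit, whose statistic diverges at a rate close to $n^{1/4}$ under
the alternative. Such a rate of divergence is a different quantity from the smallest
detectable jump, which we study here.

Our main result, Theorem \ref{thm:1}, establishes the Gumbel limit in all three
directions at once and with few moments. The noise enters only through two bounds on
its block averages, governed by a moment order $p>1$ and a memory exponent $\nu>0$.
We then determine how the smallest detectable jump depends on $p$ and $\nu$. For
$1/2$-H\"older volatility and jump activity $r\le3/2$, it is $n^{-\rho^*+o(1)}$ with
\[
\rho^*=\min\Big\{\frac18,\ \frac{\nu}{4\nu+3},\ \frac{p-1}{5p-2}\Big\}.
\]
Thus the white noise exponent $1/8$ survives exactly when $p\ge2$ and $\nu\ge3/4$, and
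it is lost when $r>3/2$. The threshold $3/2$ also occurs in pointwise estimation, see
Figueroa-L\'opez and Wu (2020).

A new statistic is needed. That of BM subtracts one global estimate of the noise
variance, so a break in the noise level acts on it like a volatility jump. Moreover,
under our assumptions the noise level may react to the running estimation error, and
then studentized sums need not be asymptotically normal. We use predictable weights
that force the variance of a weighted sum to track the sum of its weights. Measuring
time by accumulated information goes back to sequential analysis, see Lai and Siegmund
(1983). The telescoping argument behind our feedback rule resembles that of Gibbs and
Cand\`es (2021) in conformal prediction. The local estimates combine pre-averaging
(Jacod et al., 2009), the autocovariance corrections of Zhou (1996) and
Barndorff-Nielsen et al.\ (2008), and truncation (Mancini, 2009).

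Section \ref{sec:2} states the assumptions and hypotheses, and Section \ref{sec:3}
builds the statistics. Section \ref{sec:4} contains the limit theorem, the power of
the test and the lower bounds. The proofs are in Section \ref{sec:5}.

\section{Testing problem and theoretical setup}\label{sec:2}

We work on a filtered space $(\Omega,\G,(\G_t),\P)$ on which $W$ is a
$(\G_t)$-Brownian motion, $\mu$ is a $(\G_t)$-Poisson measure, $a$ and $\sigma$ are
progressive, $\chi$ is predictable, and $\varepsilon_i$ is $\G_{i/n}$-measurable. Put
$\G^\mu_t=\G_t\vee\sigma(\mu)$. Fix numbers $K\ge2$, $r\in[0,2]$, $p\in(1,\infty)$,
$\nu>0$ and $\fa\in(0,1]$. Apart from these numbers, the model may change with $n$.
Limit statements are therefore uniform over the models in question.

\begin{ass}\label{ass:X}
We have $|a_t|\le K$, $K^{-1}\le\sigma_t^2\le K$ and $|\chi(t,z)|\le\bar\chi(z)\le K$,
where $\bar\chi$ is deterministic and $\int\bar\chi^r\,d\lambda\le K$.
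\end{ass}

\begin{ass}\label{ass:noise}
Let $\kappa=\min\{\nu,1/2,1-1/p\}$. For all integers $m\ge0$ and
$\ell\ge\lfloor\sqrt n\rfloor$ with $m+2\ell\le n$, the average
$\bar\varepsilon_{m,\ell}=\ell^{-1}\sum_{i=m+\ell+1}^{m+2\ell}\varepsilon_i$ satisfies
\begin{equation}\label{noise}
\big|\E[\bar\varepsilon_{m,\ell}\mid\G_{m/n}]\big|\le K\ell^{-\nu},\qquad
\E\big[|\bar\varepsilon_{m,\ell}|^p\mid\G^\mu_{m/n}\big]^{1/p}\le K\ell^{-\kappa}.
\end{equation}
\end{ass}

The first bound says that a noise average is almost unpredictable across a gap as long
as the average itself. The second bounds its size. Conditioning on $\mu$ prevents the
noise from exploding at price jumps. Nothing else is assumed about the variances and
autocovariances of the noise, or about its correlation with $X$.

\begin{hypo}
$|\sigma_t^2-\sigma_u^2|\le K|t-u|^{\fa}$ for all $t,u\in[0,1]$.
\end{hypo}

\begin{alt}
$\sigma_t^2=\tilde\sigma_t^2+\Delta\1_{[\theta,1]}(t)$, where $\tilde\sigma^2$
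satisfies the bound in $H_0$, $\theta\in[K^{-1},1-K^{-1}]$ and $|\Delta|\ge\delta$.
Both $\theta$ and $\Delta$ may be random.
\end{alt}

\begin{rem}\label{rem:loc}
For a fixed process $X$, localization (Jacod and Protter, 2012, Section 4.4.1) extends
the limit theorem to locally bounded coefficients, uncompensated large jumps and an
almost surely finite H\"older constant, as in BM. The noise can be localized too. The
proofs use \eqref{noise} only for the averages in \eqref{bar} below. For these, $K$
may be replaced by $\G_{m/n}$-measurable variables whose maximum is $O_\P(1)$. Indeed,
one sets the average to zero whenever its variable exceeds a large constant.
\end{rem}

\begin{rem}
(1) Suppose the $\varepsilon_i$ are martingale differences for $(\G^\mu_{i/n})$ with
bounded conditional $p$th moments. Then Assumption \ref{ass:noise} holds for every
$\nu$, by Burkholder's inequality if $p\ge2$ and by the von Bahr--Esseen inequality if
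$p\le2$. This covers the noise of BM, the conditionally independent noise of Jacod and
Protter (2012, Chapter 16), and noise correlated with returns, such as bounded
predictable multiples of $\sqrt n(W_{i/n}-W_{(i-1)/n})$.

(2) Let $\varepsilon_i=\sum_{j\ge0}\psi_{ij}\xi_{i-j}$, with centred i.i.d.\ $\xi_i$
that are independent of the other variables and have all moments, and with
deterministic $|\psi_{ij}|\le C(1+j)^{-d}$, $d>1/2$. The part of
$\bar\varepsilon_{m,\ell}$ known at time $m/n$ has all $L^k$-norms $O(\ell^{1/2-d})$.
The rest has norms $O(\ell^{-1/2}+\ell^{1/2-d}\log\ell)$. Hence the localized
assumption holds for all $p$ and all $\nu<d-1/2$, which includes long memory. If the
coefficients decay geometrically, a $p$th moment suffices and $\nu$ is arbitrary.
\end{rem}

\section{The statistical methods}\label{sec:3}

\subsection{Local volatility estimates}

The statistician chooses $s\in(0,1/2]$ and a sequence $\alpha_n$, which will be the
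order of the number of bins in a window. Set
\[
\ell=\lfloor n^{1-s}\rfloor,\quad h=h_n=\frac{3\ell}{n},\quad q=\lceil\log n\rceil,
\quad A=\big\lceil e^{\sqrt{\log n}}\big\rceil,\quad L=\lfloor\alpha_n/A\rfloor .
\]
All we use about $A$ is that it grows faster than every power of $\log n$ and more
slowly than every power of $n$. Bin $k$ is $(t_{k-1},t_k]$, where $t_k=kh$. We average
over its last third:
\begin{equation}\label{bar}
\bar Y_k=\frac1\ell\sum_{i=(3k-1)\ell+1}^{3k\ell}Y_i,\qquad y_k=h^{-1/2}\bar Y_k .
\end{equation}
The bin-wise estimate of the squared volatility is
\begin{align*}
\hat\sigma_k^2&=P_k\,\1\Big\{|P_k|\le\sqrt L,\ \
\min_{2\le i\le q}|y_{k+i}-y_{k-i-1}|\le q^2\Big\},\\
P_k&=(y_k-y_{k-2})(y_{k+1}-y_{k-1}).
\end{align*}
The two factors of $P_k$ overlap in one bin, but contain four different noise averages.
No noise variance therefore has to be estimated. The second condition in the indicator
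removes price jumps. A jump moves all the nested differences, whereas an outlier in the
noise moves only one. This lets us cut jumps at a logarithmic level even under
heavy-tailed noise.

Half-cell $l$ consists of the bins $(l-1)L+1,\dots,lL$, and cell $j$ of the half-cells
$2j-1$ and $2j$. There are $J=\lfloor1/(2Lh)\rfloor$ cells. With
$I_l=\{(l-1)L+q+2,\dots,lL-q\}$, put
\[
H_l=L^{-1/2}\sum_{k\in I_l}\hat\sigma_k^2,\qquad Z_j=H_{2j-1}+H_{2j},\qquad
Q_j=(H_{2j-1}-H_{2j})^2\wedge q^9 .
\]
Then $Z_j$ estimates $2\sqrt L\,\sigma^2$ on cell $j$, and $Q_j$ is a crude estimate of
its conditional variance.

\subsection{The clock and the test statistics}

Starting from $D_0=0$, define weights recursively by
\begin{equation}\label{feedback}
w_j=\big(q^{-1}\vee e^{-D_{j-1}/\sqrt A}\big)\wedge q,\qquad
D_j=D_{j-1}+w_j^2Q_j-w_j .
\end{equation}
The weights fall when the estimated variance $\sum w_j^2Q_j$ runs ahead of the
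\emph{clock} $\tau_j=w_1+\dots+w_j$, and rise when it lags behind. Let $S$ and $T$ be
the functions on $[0,\tau_J]$ that interpolate linearly between
\[
S(\tau_j)=\sum_{i\le j}w_iZ_i,\qquad T(\tau_j)=2jLh,\qquad j=0,\dots,J .
\]
Thus $T$ converts clock time into calendar time. Block $i$ is the clock interval
$[(i-1)A,iA]$, and there are $N=\lfloor\tau_J/A\rfloor$ blocks. The calendar length of
block $i$ and the corresponding local number of blocks are
\[
\Delta_i=T(iA)-T((i-1)A),\qquad m_i=1/\Delta_i .
\]
We compare adjacent windows of equal total weight:
\begin{equation}\label{V}
V(u)=A^{-1/2}\big\{S((u+1)A)-2S(uA)+S((u-1)A)\big\},\qquad 1\le u\le N-1 .
\end{equation}
With $\gamma_m=(4\log m-2\log\log m)^{1/2}$, the statistics for non-overlapping and
overlapping windows are
\begin{align*}
G_n&=\max_{2\le i\le N-1}\sqrt{\log m_{i-1}}\,\big(|V(i)|-\gamma_{m_{i-1}}\big),\\
G_n^{ov}&=\max_{2\le i\le N-2}\Big\{\sqrt{\log m_{i-1}}\sup_{i\le u\le i+1}|V(u)|
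-2\log m_{i-1}-\tfrac12\log\log m_{i-1}-\log3\Big\}.
\end{align*}
These are the normalizations of Wu and Zhao (2007) and BM, with one change. The total
number of blocks is random here and may depend on the estimation errors. Each comparison
is therefore normalized by the length of the block that precedes it.

\section{Asymptotic theory}\label{sec:4}

\subsection{Limit theorem under the null hypothesis}

We require that, for some $\varpi>0$ and $\beta\in(0,1)$,
\begin{gather}
n^{\varpi}\le\alpha_n\le n^{s\beta},\qquad
\sqrt{\alpha_n\log n}\,(\alpha_nh_n)^{\fa}\to0,\label{blocks}\\
r<2-\beta,\qquad s<\frac{2\nu}{2\nu+1+\beta},\qquad
s<\frac{2(p-1)}{3p-2+\beta(2-p)} .\label{cond}
\end{gather}
Put $\beta^*=2\fa/(2\fa+1)$. The second condition in \eqref{blocks} is the one imposed
by BM. It holds for $\alpha_n=n^{s\beta}$ with $\beta<\beta^*$, and it implies
$\alpha_n\le n^{s\beta^*}$ for large $n$.

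\begin{theo}\label{thm:1}
Grant Assumptions \ref{ass:X} and \ref{ass:noise} and conditions \eqref{blocks} and
\eqref{cond}. Under $H_0$, for every $x\in\mathbb R$,
\[
\lim_{n\to\infty}\P(G_n\le x)=\lim_{n\to\infty}\P(G_n^{ov}\le x)
=\exp\big(-\pi^{-1/2}e^{-x}\big).
\]
\end{theo}

Two choices of the tuning parameters show the range of the theorem.

\begin{cor}\label{cor:1}
Grant Assumptions \ref{ass:X} and \ref{ass:noise} and $H_0$.
\begin{enumerate}
\item[(a)] If $p>2$, $\nu>(1+\beta^*)/2$ and $r<2-\beta^*$, the limits hold for $s=1/2$
and every polynomially growing $\alpha_n$ with
$\sqrt{\alpha_n\log n}\,(\alpha_nh_n)^\fa\to0$.
\item[(b)] For arbitrary $p>1$, $\nu>0$ and $r<2$, the limits hold for
$\alpha_n=n^{s\beta}$ with $0<\beta<\min\{\beta^*,2-r\}$ and $s$ small enough.
\end{enumerate}
\end{cor}

For (a), take $\beta=\beta^*$ and note that for $s=1/2$ the last two conditions in
\eqref{cond} read $\nu>(1+\beta)/2$ and $p>2$. Part (b) is immediate. Since
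$2-\beta^*\ge4/3$, part (a) already contains every model treated by BM.

\subsection{Key ideas of the proof}

The \emph{first step} writes $\hat\sigma_k^2$ as the mean of $\sigma^2$ over the bin,
plus a martingale difference, plus a telescoping term, plus a small remainder. This is
a decomposition in the style of Gordin (1969). The telescoping term absorbs the unknown
covariance of price and noise. The unused part of each bin keeps the martingale
difference from degenerating. In the \emph{second step}, the errors of the $Z_j$ are
replaced by bounded martingale differences. Their conditional variances lie in a
compact subset of $(0,\infty)$, but are otherwise arbitrary.

The \emph{third step} shows that \eqref{feedback} keeps the variance of the weighted
martingale close to the clock. In the \emph{fourth step}, a Skorokhod embedding
therefore turns it into a standard Brownian motion in clock time. Finally, each block
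has a conditional probability of exceedance proportional to the calendar length of its
predecessor. These lengths add up to one, and a Poisson approximation gives the limit.

\subsection{Rejection rules and consistency}

For a level $\alpha_0\in(0,1)$, reject $H_0$ when $G_n$, or alternatively $G_n^{ov}$,
exceeds $-\log(-\log(1-\alpha_0))-\frac12\log\pi$. By Theorem \ref{thm:1}, both tests
have asymptotic size $\alpha_0$.

\begin{theo}\label{thm:2}
Grant Assumptions \ref{ass:X} and \ref{ass:noise} and conditions \eqref{blocks} and
\eqref{cond}.
\begin{enumerate}
\item[(a)] Under $H_1\big(3\sqrt{\log n/\alpha_n}\big)$, both statistics tend to
$+\infty$ in probability.
\item[(b)] If $X$ does not depend on $n$ and $\sigma^2$ is c\`adl\`ag, both statistics
tend to $+\infty$ in probability on the event that $\sigma^2$ jumps in $(0,1)$.
\end{enumerate}
\end{theo}

\subsection{The detection exponent}

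Define
\begin{equation}\label{rho}
\rho^*=\frac{\beta^*s^*}{2},\qquad
s^*=\min\Big\{\frac12,\ \frac{2\nu}{2\nu+1+\beta^*},\
\frac{2(p-1)}{3p-2+\beta^*(2-p)}\Big\}.
\end{equation}
Call $H_0$ and $H_1(\delta_n)$ \emph{indistinguishable} if they contain sequences of
models, satisfying Assumptions \ref{ass:X} and \ref{ass:noise}, under which the laws of
$(Y_0,\dots,Y_n)$ have total variation distance tending to zero. In that case no test
has asymptotic minimal power above its asymptotic size.

\begin{theo}\label{thm:3}
Let $p>1$, $\nu>0$ and $r\le2-\beta^*$, and let $K$ be sufficiently large.
\begin{enumerate}
\item[(a)] If $\rho<\rho^*$, then for suitable $s$ and $\alpha_n$ both tests have
asymptotic size $\alpha_0$ and power tending to one against $H_1(n^{-\rho})$.
\item[(b)] If $\rho>\rho^*$, then $H_0$ and $H_1(n^{-\rho})$ are indistinguishable. The
two models can be chosen without price jumps, and the alternative with Gaussian white
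noise.
\end{enumerate}
\end{theo}

The exponent $\beta^*/4=\fa/(4\fa+2)$ is the one known from estimation under white
noise (Munk and Schmidt-Hieber, 2010), and BM conjectured it to be optimal for testing.
By \eqref{rho}, it is retained if and only if $p\ge2$ and $\nu\ge(1+\beta^*)/2$. The
restriction on the price jumps cannot be relaxed either.

\begin{prop}\label{prop:r}
If $r>2-\beta^*$ and $K$ is sufficiently large, there is $\rho<\beta^*/4$ such that
$H_0$ and $H_1(n^{-\rho})$ are indistinguishable, with Gaussian white noise in both
models.
\end{prop}

\begin{rem}
Theorem \ref{thm:3} identifies the power of $n$, but not the logarithmic factor or the
constant. In particular, \eqref{bar} discards two thirds of the data, and we do not
claim the efficient variance of the spectral method under white noise. For
$r>2-\beta^*$ we do not determine the exponent. The choice of $s$ and $\alpha_n$ uses
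lower bounds on $p,\nu,\fa$ and an upper bound on $r$. The sequences $q$ and $A$ are
chosen for the asymptotic theory, and we have not studied finite samples.
\end{rem}

\section{Proofs}\label{sec:5}

We write $\alpha=\alpha_n$ and take $n$ large. The constants $c,C>0$ may change from
line to line. The symbol $\epsilon$ stands for any bound $C\alpha^{-1/2}n^{-c}$, so it
absorbs powers of $q$ and $A$. A term is $O^*(x)$ if it is at most $q^Cx$ in absolute
value, uniformly in all indices. An event holds \emph{with overwhelming probability}
(w.o.p.) if its complement has probability $O(n^{-k})$ for every $k$.

We use Freedman's inequality (Freedman, 1975; van de Geer, 1995, in continuous time).
If a martingale starts at zero, has jumps bounded by $b$ and has predictable variation
at most $v$, then its maximal absolute value exceeds $x$ with probability at most
$2\exp(-x^2/(2v+2bx))$.

Put $\Hh_k=\G_{t_k}$, $t_k'=t_{k-1}+h/3$ and
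$c_k=h^{-1}\int_{t_{k-1}}^{t_k}\sigma_t^2\,dt$. Averages such as $\bar\varepsilon_k$
and $\bar X_k$ are formed as in \eqref{bar}. The \emph{range} of $k$ consists of the
bins $k-q-1,\dots,k+q$, which determine $\hat\sigma_k^2$. We write $\E_k$ and $\P_k$
for conditioning on $\Hh_{k-q-2}$. Assumptions \ref{ass:X} and \ref{ass:noise} and
conditions \eqref{blocks} and \eqref{cond} are in force in Sections \ref{sec:5.1} and
\ref{sec:5.2}.

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:5.1}

The first two steps use no regularity of $\sigma$.

\begin{prop}\label{p1}
We have $\hat\sigma_k^2=c_k+d_k+\Gamma_k-\Gamma_{k-1}+R_k$, where $(d_k)$ is a
martingale difference sequence for $(\Hh_k)$, $\Gamma_k$ is $\Hh_{k+1}$-measurable, and
\begin{gather*}
\E[d_k^2\mid\Hh_{k-1}]\ge c,\qquad
\E[d_k^2+\Gamma_k^2+\Gamma_{k-1}^2\mid\Hh_{k-4}]\le C,\\
\E_k|R_k|\le\epsilon,\qquad \E_kR_k^2\le n^{-c}.
\end{gather*}
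\end{prop}

\begin{proof}
\emph{The price.} As $\beta<1$, we may assume $r\ge1$. Put $\varrho=h^{1-r/2}$. Since
$r<2-\beta$, we have $\varrho\le\epsilon$. Write
$X_t=X_0+\int_0^ta_u'\,du+M_t+X^b_t$. Here $X^b$ is the sum of the jumps with
$\bar\chi(z)>\sqrt h$, which we call big, and $M$ is $\int\sigma\,dW$ plus the
compensated sum of the other jumps. Assumption \ref{ass:X} gives
\begin{equation}\label{small}
\sqrt h\,|a_t'|+h\,\lambda(\bar\chi>\sqrt h)
+\int_{\{\bar\chi\le\sqrt h\}}\bar\chi^2\,d\lambda\le C\varrho .
\end{equation}
The martingale $h^{-1/2}M$ has jumps bounded by one and predictable variation at most
$C$ per bin. By Freedman's inequality, its increments within a bin have bounded
conditional moments of every order. Moreover, the event $\Omega_k$ that it oscillates
by at most $q^2/4$ over the range of $k$ satisfies $\P_k(\Omega_k^c)\le Ce^{-cq^2}$.

\emph{The noise.} Let $\tilde e_k=h^{-1/2}\bar\varepsilon_k$ and
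$\Lambda=(h^{-1/2}\ell^{-\kappa})^p$. By \eqref{noise} with $m=(3k-2)\ell$,
\[
|\E[\tilde e_k\mid\G_{t_k'}]|\le Kh^{-1/2}\ell^{-\nu},\qquad
\E[|\tilde e_k|^p\mid\G^\mu_{t_k'}]\le C\Lambda .
\]
The last two conditions in \eqref{cond} are equivalent to
\[
\nu(1-s)>\frac s2+\frac{s\beta}2,\qquad
\Big(1-\frac1p\Big)(1-s)>\frac s2+s\beta\Big(\frac1p-\frac12\Big).
\]
The first gives $h^{-1/2}\ell^{-\nu}\le\epsilon$. Together with $s\le1/2$, it gives
$\Lambda\le C$ if $p>2$. If $p\le2$, the two together give
$\Lambda\le\alpha^{p/2-1}n^{-c}$. In both cases,
\begin{equation}\label{outlier}
\P\big(|\tilde e_k|>\sqrt\alpha\mid\G_{t_k'}\big)\le\alpha^{-1}n^{-c},\qquad
\E\big[|\tilde e_k|\1\{|\tilde e_k|>\sqrt\alpha\}\mid\G_{t_k'}\big]\le\epsilon .
\end{equation}
Write $\tilde e_k\1\{|\tilde e_k|\le\sqrt\alpha\}=b_k+e_k$, where $b_k$ is the
conditional mean given $\G_{t_k'}$. Then $|b_k|\le\epsilon$, and for some $p_1>2$,
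\begin{equation}\label{emom}
\E[e_k\mid\G_{t_k'}]=0,\qquad \E[|e_k|^{p_1}\mid\G^\mu_{t_k'}]\le C .
\end{equation}
For $p>2$ take $p_1=p$. For $p\le2$ the truncated variable has conditional $p_1$th
moment at most $C\Lambda\alpha^{(p_1-p)/2}\le C\alpha^{p_1/2-1}n^{-c}$, which is
bounded if $p_1$ is close to $2$.

\emph{The main term.} Set
\[
u_k=h^{-1/2}(M_{t_k}-M_{t_{k-1}}),\qquad
\zeta_k=h^{-1/2}(\bar M_k-M_{t_k})+e_k,\qquad
y_k^0=h^{-1/2}M_{t_k}+\zeta_k .
\]
Note that $\E[\zeta_k\mid\G_{t_k'}]=0$. Let $P_k^0$ be the product $P_k$ formed from
the $y^0_i$. With $F_k=u_k+u_{k-1}+\zeta_k-\zeta_{k-2}$, it equals
$F_k(u_{k+1}+u_k+\zeta_{k+1}-\zeta_{k-1})$. Multiplying out gives
\[
P_k^0=u_k^2+\phi_ku_k+F_{k-1}\zeta_k+\Gamma_k-\Gamma_{k-1},
\]
where
\[
\phi_k=F_{k-1}+u_{k-1}-\zeta_{k-1}-\zeta_{k-2},\qquad
\Gamma_k=u_k\zeta_k+F_k(u_{k+1}+\zeta_{k+1})-\zeta_k\zeta_{k-1}.
\]
Let $c_k'=h^{-1}(\langle M\rangle_{t_k}-\langle M\rangle_{t_{k-1}})$. By \eqref{small},
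$|c_k'-c_k|\le\epsilon$. Since $\phi_k$ and $F_{k-1}$ are $\Hh_{k-1}$-measurable,
\[
d_k=u_k^2-c_k'+\phi_ku_k+F_{k-1}\zeta_k
\]
is a martingale difference. No monomial in these expressions contains the same $e_i$
twice. Fix $p_2\in(2,p_1)$. Successive conditioning and H\"older's inequality then show
that $P_k^0$, $d_k$, $\Gamma_k$ and $\Gamma_{k-1}$ have bounded $p_2$th moments given
$\Hh_{k-4}$.

For the lower bound, let $x_t=h^{-1/2}(M_t-M_{t_{k-1}})$. Then
$\E[d_k\mid\G_{t_k'}]$ is the value at $t_k'$ of the martingale
$x_t^2-\langle x\rangle_t+\phi_kx_t$. Its continuous martingale part is
$h^{-1/2}\int(2x_t+\phi_k)\sigma_t\,dW_t$. Therefore
\[
\E[d_k^2\mid\Hh_{k-1}]
\ge\frac1{Kh}\int_{t_{k-1}}^{t_k'}\E[(2x_t+\phi_k)^2\mid\Hh_{k-1}]\,dt
\ge\frac4{K^2h^2}\int_0^{h/3}t\,dt=\frac2{9K^2}.
\]

\emph{The remainder.} It remains to bound $R_k^0=\hat\sigma_k^2-P_k^0$, because
$R_k=R_k^0+c_k'-c_k$. We first show that $\E_k|R_k^0|\le\epsilon$. Since
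$|\hat\sigma_k^2|\le\sqrt L$, replacing every $\tilde e_i$ by $b_i+e_i$ changes
$\hat\sigma_k^2$ by at most $Cq\sqrt L\,\alpha^{-1}n^{-c}\le\epsilon$ in conditional
$L^1$-norm, by \eqref{outlier}. We make this replacement. Within the range of $k$,
differences of the $y_i$ then agree with those of $y_i^0+h^{-1/2}\bar X_i^b$ up to
$\epsilon$. The contribution of $\Omega_k^c$ is negligible by the Cauchy--Schwarz
inequality, so we work on $\Omega_k$. Let $\mathsf n$ be the number of atoms of $\mu$
with $\bar\chi(z)>\sqrt h$ in the range of $k$. It is independent of $\Hh_{k-q-2}$ and
Poisson with mean at most $Cq\varrho$.

On $\{\mathsf n=0\}$, the difference $P_k-P_k^0$ has conditional $L^{p_2}$-norm at most
$\epsilon$. The truncation at $\sqrt L$ therefore costs at most
$CL^{(1-p_2)/2}\le\epsilon$. The second condition in the indicator can fail only if
$|e_{k+i}|\vee|e_{k-i-1}|>q^2/4$ for each $i=2,\dots,q$. By \eqref{emom} and successive
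conditioning, this has conditional probability at most $(Cq^{-4})^{q-1}$. That is
smaller than every power of $n^{-1}$, so its contribution is negligible too.

For $\mathsf n\ge1$, put $\Xi=3q^2+\sum_i|e_i|$, summing over the range of $k$. Then
$|P_k^0|\le\Xi^2$. If $\mathsf n=1$, we also have $|\hat\sigma_k^2|\le\Xi^2$. Indeed, a
big jump outside the bins $k-2,\dots,k+1$ does not enter $P_k$. A big jump inside them
enters every difference $y_{k+i}-y_{k-i-1}$ in full. If $\hat\sigma_k^2\ne0$, its size
divided by $\sqrt h$ is thus at most $2q^2+|e_{k+i}|+|e_{k-i-1}|$ for some $i\ge2$, and
both factors of $P_k$ are bounded by $\Xi$. Now $\mathsf n$ is
$\sigma(\mu)$-measurable, and $\E[\Xi^2\mid\G^\mu_{t_{k-q-2}}]\le Cq^4$ by
\eqref{emom}. Hence
\[
\E_k\big[|R_k^0|\1_{\Omega_k}\1\{\mathsf n\ge1\}\big]
\le Cq^4\,\P(\mathsf n\ge1)+\sqrt L\,\P(\mathsf n\ge2)
\le Cq^5\varrho+C\sqrt L\,q^2\varrho^2\le\epsilon .
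\]
This proves $\E_k|R_k^0|\le\epsilon$. Finally,
$(R_k^0)^2\le3\sqrt L\,|R_k^0|+3(P_k^0)^2\1\{|P_k^0|>2\sqrt L\}$. Thus
$\E_k(R_k^0)^2\le3\sqrt L\,\epsilon+CL^{1-p_2/2}\le n^{-c}$.
\end{proof}

Let $\bar H_l=L^{-1/2}\sum_{k\in I_l}c_k$.

\begin{prop}\label{p2}
There are martingale differences $\eta_l$ for the filtration $(\Hh_{lL})$, with
$|\eta_l|\le q^4$ and $c\le\E[\eta_l^2\mid\Hh_{(l-1)L}]\le C$, such that w.o.p.
\[
\max_l|H_l-\bar H_l-\eta_l|\le n^{-c}.
\]
\end{prop}

\begin{proof}
Write $\E'$ for conditioning on $\Hh_{(l-1)L}$ and put $\eta_l'=H_l-\bar H_l$. All sums
run over $k\in I_l$, and the range of such a $k$ lies in half-cell $l$. By Proposition
\ref{p1}, $\sqrt L\,\eta_l'$ equals $\sum d_k+\sum R_k$ plus two boundary terms
$\pm\Gamma$. Hence $|\E'\eta_l'|\le CL^{-1/2}+\sqrt L\,\epsilon\le n^{-c}$. Along each
residue class modulo $2q+2$, the variables $R_k-\E_kR_k$ are martingale differences.
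Consequently,
\[
\E'\Big(\sum R_k\Big)^2\le CqLn^{-c}+2(L\epsilon)^2\le Ln^{-c}.
\]
The bounds on $d_k$ now give $c\le\E'(\eta_l')^2\le C$.

For the tails, let $f_k=\hat\sigma_k^2-c_k$. The sum $\sum(f_k-\E_kf_k)$ splits into
$2q+2$ martingales, with increments bounded by $C\sqrt L$ and predictable variation at
most $CL$. Each exceeds $q^2\sqrt L$ in absolute value with conditional probability at
most $2e^{-cq^2}$. Moreover,
\[
\sum\E_kf_k=\sum(\E_k\Gamma_k-\E_{k+1}\Gamma_k)+O(1+L\epsilon).
\]
The summands on the right are bounded martingale differences, so their sum obeys the
same tail bound. Thus $|\eta_l'|\le Cq^3$, except with conditional probability at most
$Ce^{-cq^2}$. Since always $|\eta_l'|\le CL$, the variables
\[
\eta_l=\eta_l'\1\{|\eta_l'|\le q^4/2\}-\E'\big[\eta_l'\1\{|\eta_l'|\le q^4/2\}\big]
\]
have the required properties.
\end{proof}

Put $\mathcal F_j=\Hh_{2jL}$, $\xi_j=\eta_{2j-1}+\eta_{2j}$ and
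$Q_j^\circ=(\eta_{2j-1}-\eta_{2j})^2$. The weight $w_j$ is
$\mathcal F_{j-1}$-measurable. By orthogonality of martingale differences,
\[
v_j:=\E[\xi_j^2\mid\mathcal F_{j-1}]=\E[Q_j^\circ\mid\mathcal F_{j-1}]\in[v_-,v_+]
\]
for constants $0<v_-<v_+$. Define $S^\xi,V^\xi$ like $S,V$, but with $\xi_j$ in place
of $Z_j$. Define $V^\sigma$ in the same way from $\bar H_{2j-1}+\bar H_{2j}$.
Proposition \ref{p2} gives, w.o.p.\ and uniformly in $u$,
\begin{equation}\label{split}
V(u)=V^\sigma(u)+V^\xi(u)+O(n^{-c}),\qquad
V^\sigma(u)=\varkappa_n\sqrt\alpha\Big(\int_u^{u+1}\Sigma-\int_{u-1}^u\Sigma\Big).
\end{equation}
Here $\varkappa_n\to2$ is deterministic. For $uA\in(\tau_{j-1},\tau_j]$, the value
$\Sigma(u)$ is the mean of $\sigma^2$ over the bins in $I_{2j-1}\cup I_{2j}$.

The third step is the analysis of the feedback rule.

\begin{prop}\label{p3}
Under $H_0$ or $H_1(\delta)$, w.o.p.\ we have $c\le w_j\le C$ for all $j$. Moreover,
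for each fixed $C_1$, w.o.p.
\begin{equation}\label{track}
\sum_{i<k\le j}w_k^2v_k=\tau_j-\tau_i+O^*(\sqrt A)\qquad
\text{whenever }0\le j-i\le C_1A .
\end{equation}
\end{prop}

\begin{proof}
Except in at most one cell, which contains $\theta$, the H\"older bound and
\eqref{blocks} give
\[
|\bar H_{2j-1}-\bar H_{2j}|\le C\sqrt L\,(Lh)^\fa\le CA^{-1/2}.
\]
Thus w.o.p.\ $Q_j-Q_j^\circ=O^*(A^{-1/2})$ outside that cell, and
$Q_j-Q_j^\circ=O^*(1)$ in it. Apply Freedman's inequality to the martingale differences
$w_k^2(Q_k^\circ-v_k)=O^*(1)$, for all pairs $i<j$. W.o.p.\ we obtain
\begin{equation}\label{drift}
D_j-D_i=\sum_{i<k\le j}w_k(w_kv_k-1)+O^*\big(\sqrt{j-i}+(j-i)A^{-1/2}\big).
\end{equation}

Let $w_+=1\vee(2/v_-)$ and suppose that $w_j>w_+$. Let $i<j$ be the last index with
$w_i\le w_+$. It exists because $w_1=1$. For $i<k<j$, we have $w_k(w_kv_k-1)\ge1$.
Since $A$ exceeds every power of $q$, \eqref{drift} yields $D_{j-1}-D_i\ge-O^*(1)$.
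Also $D_i-D_{i-1}=O^*(1)$. Therefore $w_j\le w_i\exp(O^*(A^{-1/2}))\le2w_+$.

Similarly, let $w_-=1\wedge(2v_+)^{-1}$. While $w_k<w_-$, we have
$w_k(w_kv_k-1)\le-1/(2q)$. The same argument gives $w_j\ge w_-/2$ for all $j$. So the
cut-offs in \eqref{feedback} are never active, and $|D_j|\le C\sqrt A$ for all $j$.
Inserting this into \eqref{drift} proves \eqref{track}.
\end{proof}

For the fourth step, continue the sequence of cells beyond $J$ with $w_j=v_j=1$ and
independent random signs $\xi_j$. This defines $\Delta_i$ for all $i$ and does not
change the statistics.

\begin{prop}\label{p4}
Under $H_0$ or $H_1(\delta)$, the cell variables can be realized on a probability space
with a filtration $(\mathcal K_i)_{i\ge0}$ and a standard Brownian motion $\mathbb B$
having the following properties. The variables $\Delta_1,\dots,\Delta_i$ and
$(\mathbb B_u)_{u\le i}$ are $\mathcal K_i$-measurable. The increments of $\mathbb B$
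after time $i$ are independent of $\mathcal K_i$. With
$\mathbb V(u)=\mathbb B_{u+1}-2\mathbb B_u+\mathbb B_{u-1}$, w.o.p.
\[
\sup_{1\le u\le N-1}|V^\xi(u)-\mathbb V(u)|=O^*(A^{-1/4}).
\]
\end{prop}

\begin{proof}
We use the Skorokhod embedding of a martingale (Hall and Heyde, 1980, Appendix I). Let
$\mathsf X_j$ collect $Z_j$, $Q_j$, $\xi_j$, $\bar H_{2j-1}$, $\bar H_{2j}$ and
$v_{j+1}$, and let $\mathsf X_0=v_1$. Given $\mathsf X_0,\dots,\mathsf X_{j-1}$, the
variable $w_j\xi_j$ is centred, bounded by $2q^5$, and has variance $w_j^2v_j$. Its
conditional law is therefore a mixture of centred laws on at most two points of
$[-2q^5,2q^5]$.

Take a Brownian motion $B$ and independent uniform variables, draw $\mathsf X_0$, and
set $\vartheta_0=0$. At time $\vartheta_{j-1}$, draw a pair of points from the mixture.
Let $\vartheta_j$ be the first later time at which $B-B(\vartheta_{j-1})$ hits one of
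them, and let this increment be $w_j\xi_j$. Then draw $\mathsf X_j$ from its conditional
law given $\mathsf X_0,\dots,\mathsf X_{j-1}$ and $w_j\xi_j$. This reproduces the joint
law of the $\mathsf X_j$, with $S^\xi(\tau_j)=B(\vartheta_j)$.

Given the previous steps, $\vartheta_j-\vartheta_{j-1}$ has mean $w_j^2v_j$ and
exponential tails on the scale $q^{10}$. Truncation at $q^{12}$, Freedman's inequality
and \eqref{track} show that w.o.p.
\begin{equation}\label{times}
\vartheta_j-\vartheta_i=\tau_j-\tau_i+O^*(\sqrt A)\qquad
\text{for }i\le j\le J,\ j-i\le C_1A .
\end{equation}

Let $\mathcal B_t$ be generated by $B$ up to time $t$ and by all the uniform variables.
Put $j(i)=\min\{j:\tau_j\ge iA\}$ and $\varsigma_i=\vartheta_{j(i)}$. The $\varsigma_i$
are $(\mathcal B_t)$-stopping times, and $\Delta_1,\dots,\Delta_i$ are
$\mathcal B_{\varsigma_i}$-measurable. Take further independent Brownian motions $B_i'$
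and set $\mathcal K_i=\mathcal B_{\varsigma_i}\vee\sigma(B_1',\dots,B_i')$. For
$0\le t\le A$, define
\[
B_i(t)=B\big((\varsigma_{i-1}+t)\wedge\varsigma_i\big)-B(\varsigma_{i-1})
+B_i'\big((t-\varsigma_i+\varsigma_{i-1})^+\big).
\]
By the strong Markov property, $B_i$ is a Brownian motion on $[0,A]$ that is
independent of $\mathcal K_{i-1}$. It is $\mathcal K_i$-measurable. Let $\mathbb B$ be
the concatenation of the processes $u\mapsto A^{-1/2}B_i(uA)$, $u\in[0,1]$.

Let $i\le N$, $t\in[0,A]$, and let $j$ be the first index with $\tau_j\ge(i-1)A+t$.
Since one cell changes $S^\xi$ by $O^*(1)$,
\[
S^\xi((i-1)A+t)-S^\xi((i-1)A)=B(\vartheta_j)-B(\varsigma_{i-1})+O^*(1).
\]
W.o.p.\ a block contains at most $CA$ cells. So \eqref{times} gives
$\vartheta_j-\varsigma_{i-1}=t+O^*(\sqrt A)$ and
$\varsigma_i-\varsigma_{i-1}=A+O^*(\sqrt A)$. W.o.p.\ all increments of $B$ and of the
$B_i'$, $i\le n$, over subintervals of $[0,n]$ of length $O^*(\sqrt A)$ are
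$O^*(A^{1/4})$, and $\vartheta_J+A\le n$. The last display therefore equals
$B_i(t)+O^*(A^{1/4})$, which proves the claim.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:1}]
By Proposition \ref{p3}, w.o.p.\ $c\alpha h\le\Delta_i\le C\alpha h$ for all $i$. We
project each $\Delta_i$ onto this interval, so that the bounds hold surely. Under
$H_0$, \eqref{split} and \eqref{blocks} give, w.o.p.,
$\sup|V^\sigma|\le C\sqrt\alpha(\alpha h)^\fa=o(q^{-1/2})$. Since $\log m_i\le q$,
Proposition \ref{p4} allows us to replace $V$ by $\mathbb V$ in both statistics.

Fix $x$. In the non-overlapping case, put $\mathbb M_i=|\mathbb V(i)|$ and
$z(m)=\gamma_m+x/\sqrt{\log m}$. In the overlapping case, put
$\mathbb M_i=\sup_{[i,i+1]}|\mathbb V|$ and
\[
z(m)=\big(2\log m+\tfrac12\log\log m+\log3+x\big)/\sqrt{\log m}.
\]
We claim that in both cases, as $m\to\infty$,
\begin{equation}\label{tails}
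\P(\mathbb M_i>z(m))\sim\frac{e^{-x}}{\sqrt\pi\,m},\qquad
\P(\mathbb M_i\wedge\mathbb M_{i+d}>z(m))=o(1/m),\quad d=1,2 .
\end{equation}
The process $\mathbb V$ is stationary Gaussian with variance $2$. Its correlation is
$1-\frac32|t|$ for $|t|\le1$ and lies in $[-\frac12,0]$ for $|t|\ge1$. In the
non-overlapping case, \eqref{tails} follows from
$\P(|\mathbb V(i)|>z)\sim2(\sqrt\pi z)^{-1}e^{-z^2/4}$ and
$\operatorname{Var}(\mathbb V(i)\pm\mathbb V(i+d))\le6$.

In the overlapping case we use Pickands' theorem (Leadbetter, Lindgren and Rootz\'en,
1983, Theorem 12.2.9). Consider a standardized stationary Gaussian process whose
correlation is $1-C_0|t|+o(t)$ near zero and less than one away from zero. Its supremum
over $[0,k]$ exceeds $y$ with probability asymptotic to $kC_0y\varphi(y)$ as
$y\to\infty$, where $\varphi$ is the standard normal density. The probability that
$\mathbb V$ crosses both $z$ and $-z$ on $[i,i+k]$ is at most $e^{-z^2/3+O(z)}$, by the
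Borell--TIS inequality for $\mathbb V(u)-\mathbb V(u')$, whose variance is at most $6$.
Hence
\[
\P\Big(\sup_{[i,i+k]}|\mathbb V|>z\Big)\sim\frac{3kz}{2\sqrt\pi}\,e^{-z^2/4}.
\]
The case $k=1$ gives the first part of \eqref{tails}. For $k=3$, a union of three events
has probability asymptotic to the sum of their probabilities. Their pairwise
intersections are therefore of smaller order, which is the second part.

For $t\in(0,1]$, let $\mathcal I_t=\{i\ge2:\Delta_1+\dots+\Delta_{i-1}\le t\}$. If
$t<1$, then w.o.p.\ the index sets of both statistics lie between $\mathcal I_t$ and
$\mathcal I_1$. It thus suffices to show, for the events
$E_i=\{i\in\mathcal I_t,\ \mathbb M_i>z(m_{i-1})\}$, that
\begin{equation}\label{poisson}
\P\Big(\bigcap_iE_i^c\Big)\to\exp(-t\pi^{-1/2}e^{-x}).
\end{equation}
Only $i\le i_n:=\lceil C/(\alpha h)\rceil$ matter. We have $E_i\in\mathcal K_{i+2}$.
The event $\{i\in\mathcal I_t\}$ and $m_{i-1}$ are $\mathcal K_{i-1}$-measurable, while
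$\mathbb M_i$ is independent of $\mathcal K_{i-1}$. By \eqref{tails}, uniformly in $i$
and $\omega$,
\[
\mathsf p_i:=\P(E_i\mid\mathcal K_{i-1})
=(1+o(1))\,\pi^{-1/2}e^{-x}\Delta_{i-1}\1\{i\in\mathcal I_t\}.
\]
So $\Pi_k=\sum_{i\le k}\mathsf p_i$ is bounded, and $\Pi_{i_n}\to t\pi^{-1/2}e^{-x}$
uniformly. Applying \eqref{tails} at the smallest possible value of $m_i$ also gives
$\P(E_i\cap E_{i+d})=o(\alpha h)$ for $d=1,2$.

Let $O_k$ be the indicator that no $E_i$ with $i\le k$ occurs. Then
\[
O_ke^{\Pi_k}-O_{k-1}e^{\Pi_{k-1}}
=O_{k-1}e^{\Pi_k}\big(1-e^{-\mathsf p_k}-\1_{E_k}\big).
\]
Replacing $O_{k-1}$ by $O_{k-3}$ on the right changes the expectation by at most
\[
C\,\E\big[\1_{E_{k-1}\cup E_{k-2}}(\mathsf p_k+\1_{E_k})\big]=o(\alpha h).
\]
As $O_{k-3}e^{\Pi_k}$ is $\mathcal K_{k-1}$-measurable, the expectation after this
replacement is $O((\alpha h)^2)$. Summing over $k\le i_n$ gives
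$\E[O_{i_n}e^{\Pi_{i_n}}]\to1$, which is \eqref{poisson}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:5.2}

Let $\theta$ be the time of a volatility jump, let $u_0A$ be the clock time at which
the cell containing $\theta$ begins, and let $i$ be an integer nearest to $u_0$. Since
$q^{-1}\le w_j\le q$, every block has calendar length $O^*(\alpha h)$. Thus
$2\le i\le N-2$ for large $n$. Also, $N$ and all $m_k$ lie between $n^c$ and $\sqrt n$.
Both statistics are therefore at least
\begin{equation}\label{lower}
\sqrt{\log m_{i-1}}\,\big(|V(i)|-(\sqrt2+o(1))\sqrt{\log n}\big).
\end{equation}

(a) By \eqref{split}, Proposition \ref{p3} and $|i-u_0|\le1/2$, w.o.p.
\[
|V^\sigma(i)|\ge\varkappa_n\sqrt\alpha\,|\Delta|\big(\tfrac12-O(A^{-1})\big)-o(1)
\ge(3-o(1))\sqrt{\log n}.
\]
By Proposition \ref{p4} and a union bound over at most $\sqrt n$ Gaussian variables,
$\max_k|V^\xi(k)|\le(\sqrt2+o_\P(1))\sqrt{\log n}$. As $3>2\sqrt2$, \eqref{lower} tends
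to infinity.

(b) A block meets at most $qA+2$ cells. Freedman's inequality thus gives
$\sup|V^\xi|=O^*(1)$ w.o.p. Along each c\`adl\`ag path, \eqref{split} gives
$|V^\sigma(i)|\ge\sqrt\alpha\,(|\sigma_\theta^2-\sigma_{\theta-}^2|-o(1))$. Since
$\alpha\ge n^\varpi$, \eqref{lower} again tends to infinity. \qed

\subsection{Proof of Theorem \ref{thm:3}}

(a) Choose $s<s^*$ and $\beta<\beta^*$ so close to these bounds that \eqref{cond} holds
and $s\beta/2>\rho$. This is possible by continuity in $\beta$. Take
$\alpha_n=n^{s\beta}$ and apply Theorems \ref{thm:1} and \ref{thm:2}(a).

(b) It suffices to treat $\rho$ slightly larger than $\rho^*$. Put
\[
\delta=n^{-\rho},\qquad b=\delta^{1/\fa},\qquad s_0=2\rho/\beta^*,\qquad
f(t)=\delta\Big(1-\frac{t-1/2}{b}\Big)\1_{[1/2,\,1/2+b]}(t).
\]
Then $\delta^2b=n^{-s_0}$ and $s^*<s_0<1$. The alternative has no drift, no price jumps,
$\sigma^2=1+f$, and i.i.d.\ standard normal noise $\varepsilon_i^0$. It satisfies
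$H_1(\delta)$. Call the law of its observations $\P_1$.

Fix $s_1\in(s^*,s_0)$ and let $\omega=n^{s_1}$ and $g=\sqrt{1+f}-1\in[0,\delta]$.
Consider the mean-reverting process
\[
U_t=\int_0^te^{-\omega(t-u)}g(u)\,dW_u,\qquad\text{for which}\qquad
d(W+U)_t=\sqrt{1+f(t)}\,dW_t-\omega U_t\,dt .
\]
It\^o's isometry gives
\begin{equation}\label{U2}
\int_0^1\E U_t^2\,dt\le\frac{\delta^2b}{2\omega},\qquad
\sum_{i\le n}\E U_{i/n}^2\le\frac{Cn\delta^2b}{\omega}.
\end{equation}
By Girsanov's theorem, the Kullback--Leibler divergence of the law of $W+U$ from that
of $\int\sqrt{1+f}\,dW$ is at most
$\frac12\omega^2\int_0^1\E U_t^2\,dt\le\frac14n^{s_1-s_0}\to0$.

Put $\bar U=\delta\omega^{-1/2}\log n$. The reflection principle, applied on each
interval of length $1/\omega$, shows that $\P(\sup|U|\ge\bar U)\to0$. From now on, set
$g$ to zero after the first time at which $|U|=\bar U$. Then $|U|\le\bar U$, the bounds
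\eqref{U2} persist, and $U$ changes only on an event of vanishing probability. By
Pinsker's inequality, the law $\P_*$ of $(W_{i/n}+U_{i/n}+\varepsilon_i^0)_{i\le n}$
satisfies $\|\P_*-\P_1\|_{TV}\to0$. It remains to approximate $\P_*$ by a null model.
We take $X=W$ and choose the noise according to which term attains the minimum in
\eqref{rho}.

\emph{Case 1: $s^*=1/2$.} Take $\varepsilon_i=\varepsilon_i^0$. Conditioning on $W$
bounds the divergence of $\P_*$ from this model by
$\frac12\sum_i\E U_{i/n}^2\le Cn^{1-s_0-s_1}\to0$.

\emph{Case 2: $s^*=2\nu/(2\nu+1+\beta^*)$.} Take
$\varepsilon_i=\varepsilon_i^0+U_{i/n}$, so that the observations have law $\P_*$. We
check Assumption \ref{ass:noise}. Let $\ell_0=n/\omega$. Since $s_1>s^*$, we have
$s_1(1+\beta^*)/2>\nu(1-s_1)$, and hence $\bar U\le\ell_0^{-\nu}$. The conditional mean
given $\G_{m/n}$ of the block average of $U$ is at most
$\bar Ue^{-\ell/\ell_0}\le C\ell^{-\nu}$ in absolute value. The rest of the average is a
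stochastic integral with quadratic variation at most
\[
\frac{\delta^2}{2\omega\ell^2}\sum_{1\le i,j\le\ell}e^{-|i-j|/\ell_0}
\le C\bar U^2\Big(1\wedge\frac{\ell_0}{\ell}\Big)\le C\ell^{-2\kappa},
\]
because $\kappa\le\nu\wedge\frac12$. The Burkholder--Davis--Gundy inequality now gives
\eqref{noise}.

\emph{Case 3: $s^*<1/2$ is the third term.} Then $p<2$. Given $W$, let $\mathsf I_i$ be
independent Bernoulli variables with means $\mathsf q_i=|U_{i/n}|^{p/(p-1)}$. With the
convention $0/0=0$, take
\[
\varepsilon_i=\varepsilon_i^0+U_{i/n}\big(1-\mathsf I_i/\mathsf q_i\big).
\]
Given $W$, these variables are independent and centred. Their $p$th moments are bounded,
since $|U_{i/n}|^p\mathsf q_i^{1-p}=1$ when $U_{i/n}\ne0$. The von Bahr--Esseen
inequality gives \eqref{noise}. The observations coincide with those of $\P_*$ unless
some $\mathsf I_i$ equals one. By \eqref{U2} and $p/(p-1)>2$, this has probability at
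most $Cnb\,\bar U^{p/(p-1)}$. Up to logarithmic factors, that is $n$ to the power
\[
1-s_0(1-\beta^*)-\frac{p}{2(p-1)}\,(s_0\beta^*+s_1).
\]
This exponent vanishes at $s_0=s_1=s^*$ and decreases strictly in both variables. It is
therefore negative. \qed

\subsection{Proof of Proposition \ref{prop:r}}

We let small price jumps imitate extra volatility, an idea due to Jacod and Rei\ss{}
(2014), and compare the two models by matching moments, as in Cai and Low (2011). Keep
the notation $\delta,b,s_0,f$ and the alternative $\P_1$ of the previous proof. Since
$r>2-\beta^*$, we can choose first $\iota>0$ small and then $\rho<\beta^*/4$ close to
$\beta^*/4$ such that
\[
2\iota<\rho,\qquad(2-r)(\tfrac14+\iota)\le\rho,\qquad s_0>\tfrac12-4\iota .
\]
Use bins of length $h=\lfloor\sqrt n\rfloor/n$, and put $x=n^{-1/4-\iota}$. Then
$\delta h/x^2\to0$.

The null model has noise $\varepsilon_i^0$, and $X$ is $W$ plus an independent jump
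process. Independently across bins, this process makes at most one jump, of size $\pm x$
with a fair sign. The jump in bin $k$ occurs by time $t$ with probability
$x^{-2}\int_{t_{k-1}}^tf$. Its hazard rate is at most $2\delta/x^2$. The process can thus
be obtained by predictable thinning of a Poisson measure of that total rate, with
$\bar\chi\equiv x$. As $\int\bar\chi^r\,d\lambda=2\delta x^{r-2}\le2$, Assumption
\ref{ass:X} holds. Under the alternative, $X$ has the law of $W+\int\sqrt f\,dW'$ with
an independent Brownian motion $W'$.

Reveal the values $X_{t_k}$, which can only increase the total variation distance. The
vectors $\big(X_{t_k}-X_{t_{k-1}},\,(Y_i-X_{t_{k-1}})_{i/n\in(t_{k-1},t_k]}\big)$ are
independent across bins. In either model, such a vector is the same Gaussian vector,
shifted by the values of an independent function $\psi$. Here $\psi$ is the increment
since $t_{k-1}$ of the process added to $W$. After whitening, we observe a standard
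normal vector plus a linear image $\Psi$ of $\psi$. Subtracting the line through
$(t_{k-1},0)$ and $(t_k,\psi(t_k))$ from $\psi$ gives
\[
|\Psi|^2\le\psi(t_k)^2/h+4nh\|\psi\|_\infty^2\le C\|\psi\|_\infty^2/h .
\]
In both models, $\psi$ is symmetric with covariance $\int_{t_{k-1}}^{t\wedge t'}f$. So
the shifts $\Psi_0$ and $\Psi_1$, under the null model and the alternative, have the
same moments up to order three. For $j\ge2$ they satisfy
\[
\E|\Psi_0|^j\le\frac{\delta h}{x^2}\Big(\frac{Cx^2}{h}\Big)^{j/2},\qquad
\E|\Psi_1|^j\le(C\delta j)^{j/2}.
\]

Let $F_0$ and $F_1$ be the two densities with respect to the standard normal law
$\mathcal N$. Jensen's inequality gives $F_1\ge\exp(-\frac12\E|\Psi_1|^2)\ge c$. Further,
$\int F_iF_{i'}\,d\mathcal N=\E\exp\langle\Psi_i,\Psi_{i'}'\rangle$, where
$\Psi'_{i'}$ is an independent copy of $\Psi_{i'}$. Expanding the exponential, we bound
the squared Hellinger distance on one bin by
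\[
C\int(F_0-F_1)^2\,d\mathcal N
=C\sum_{j\ge4}\frac{\|\E\Psi_0^{\otimes j}-\E\Psi_1^{\otimes j}\|^2}{j!}
\le C\Big(\frac{\delta^2x^4}{h^2}+\delta^4\Big)\le C\delta^2n^{-4\iota}.
\]
At most $Cb\sqrt n$ bins meet the support of $f$, and on the others the two laws agree.
The total squared Hellinger distance is therefore at most $Cn^{1/2-s_0-4\iota}$, which
tends to zero. \qed

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Barndorff-Nielsen, O.E., Hansen, P.R., Lunde, A. and Shephard, N. (2008). Designing
realized kernels to measure the ex post variation of equity prices in the presence of
noise. \emph{Econometrica} 76, 1481--1536.

Bibinger, M., Hautsch, N. and Ristig, A. (2024). Jump detection in high-frequency order
prices. arXiv:2403.00819.

Bibinger, M., Jirak, M. and Vetter, M. (2017). Nonparametric change-point analysis of
volatility. \emph{Ann. Statist.} 45, 1542--1578.

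Bibinger, M. and Madensoy, M. (2019). Change-point inference on volatility in noisy
It\^o semimartingales. \emph{Stochastic Process. Appl.} 129, 4878--4925. Statement
numbers refer to the preprint, arXiv:1711.08736.

Bibinger, M. and Winkelmann, L. (2018). Common price and volatility jumps in noisy
high-frequency data. \emph{Electron. J. Stat.} 12, 2018--2073.

Cai, T.T. and Low, M.G. (2011). Testing composite hypotheses, Hermite polynomials and
optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.

Figueroa-L\'opez, J.E. and Wu, B. (2020). Kernel estimation of spot volatility with
microstructure noise using pre-averaging. arXiv:2004.01865.

Freedman, D.A. (1975). On tail probabilities for martingales. \emph{Ann. Probab.} 3,
100--118.

Gibbs, I. and Cand\`es, E. (2021). Adaptive conformal inference under distribution
shift. \emph{Advances in Neural Information Processing Systems} 34.

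Gordin, M.I. (1969). The central limit theorem for stationary processes. \emph{Soviet
Math. Dokl.} 10, 1174--1176.

Hall, P. and Heyde, C.C. (1980). \emph{Martingale Limit Theory and Its Application}.
Academic Press.

Jacod, J., Li, Y., Mykland, P.A., Podolskij, M. and Vetter, M. (2009). Microstructure
noise in the continuous case: the pre-averaging approach. \emph{Stochastic Process.
Appl.} 119, 2249--2276.

Jacod, J., Li, Y. and Zheng, X. (2019). Estimating the integrated volatility with tick
observations. \emph{J. Econometrics} 208, 80--100.

Jacod, J. and Protter, P. (2012). \emph{Discretization of Processes}. Springer.

Jacod, J. and Rei\ss, M. (2014). A remark on the rates of convergence for integrated
volatility estimation in the presence of jumps. \emph{Ann. Statist.} 42, 1131--1144.

Kalnina, I. and Linton, O. (2008). Estimating quadratic variation consistently in the
presence of endogenous and diurnal measurement error. \emph{J. Econometrics} 147,
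47--59.

Lai, T.L. and Siegmund, D. (1983). Fixed accuracy estimation of an autoregressive
parameter. \emph{Ann. Statist.} 11, 478--485.

Leadbetter, M.R., Lindgren, G. and Rootz\'en, H. (1983). \emph{Extremes and Related
Properties of Random Sequences and Processes}. Springer.

Liu, G., Shi, K. and Zhang, Z. (to appear). A variation-ratio test for volatility jumps
using noisy high frequency data. \emph{Statist. Sinica}, doi:10.5705/ss.202025.0126.

Liu, Q. and Liu, Z. (2022). Estimating spot volatility under infinite variation jumps
with dependent market microstructure noise. arXiv:2205.15738.

Mancini, C. (2009). Non-parametric threshold estimation for models with stochastic
diffusion coefficient and jumps. \emph{Scand. J. Stat.} 36, 270--296.

Munk, A. and Schmidt-Hieber, J. (2010). Lower bounds for volatility estimation in
microstructure noise models. arXiv:1002.3045.

van de Geer, S. (1995). Exponential inequalities for martingales, with application to
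maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23,
1779--1801.

Wu, W.B. and Zhao, Z. (2007). Inference of trends in time series. \emph{J. R. Stat.
Soc. Ser. B} 69, 391--410.

Zhou, B. (1996). High-frequency data and volatility in foreign-exchange rates.
\emph{J. Bus. Econom. Statist.} 14, 45--52.
\par}

\end{document}
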